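\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\DTS}{\textsc{Directed Token Sliding}}
\newcommand{\WO}{\textsf{W[1]}}
\newcommand{\XNL}{\textsf{XNL}}

\title{Token sliding on sparse directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An instance of \DTS\ consists of a digraph and two independent sets of size $k$. The question is whether tokens placed on the first set can reach the second by sliding along arcs, one at a time, without two of them ever becoming adjacent. For the parameter $k$, the undirected problem is fixed-parameter tractable on graphs of bounded degree and on planar graphs, and Dirks and Vigny showed that the directed problem is fixed-parameter tractable on acyclic digraphs of bounded treewidth. We determine what happens for general digraphs of bounded degree, planar digraphs, and digraphs of bounded treewidth: the problem is hard in all three cases. It is \XNL-complete, and thus as hard as on arbitrary digraphs, already at bounded bandwidth. It is \WO-hard on planar digraphs of maximum degree four and bandwidth seven that become acyclic when one arc is deleted. Finally, it is \WO-hard on acyclic digraphs of maximum degree five and arbitrarily large girth.
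\end{abstract}

\section{Introduction}
A reconfiguration problem specifies a family of admissible states and a local operation on them, and asks whether one given state can be reached from another. Sliding-block puzzles and the coordination of robots are typical examples; see~\cite{Heuvel,Nishimura} for background. In most problems studied so far every operation can be undone. One-way tracks give a natural setting in which this fails, and it is then unclear how much of the algorithmic theory survives.

\paragraph*{Token sliding.}
In \textsc{Token Sliding}, due to Hearn and Demaine~\cite{HD}, a state is an independent set of $k$ tokens in a graph, and an operation moves one token along an edge. The problem is \textsf{PSPACE}-complete even on planar graphs of bounded bandwidth~\cite{Wrochna,Zanden}. With $k$ as the parameter it is \textsf{XL}-complete in general~\cite{BGS}, but sparsity helps. Bartier, Bousquet, and Mouawad~\cite{Galactic} proved that it is fixed-parameter tractable (\textsf{FPT}) on graphs of bounded degree, hence on graphs of bounded bandwidth, and on planar graphs. Further results are surveyed in~\cite{Survey}.

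Ito et al.~\cite{Ito} introduced \DTS, in which tokens must respect the directions of the arcs. They gave a linear-time algorithm for oriented trees and proved \WO-hardness on acyclic digraphs (DAGs). Banerjee, Engels, and Hoang~\cite{BEH} proved \textsf{PSPACE}-completeness on oriented graphs of bounded treewidth, using an unbounded number of tokens. The work closest to ours is that of Dirks and Vigny~\cite{DV}. They showed that the problem is \WO-hard on DAGs of depth four, and that on DAGs it is \textsf{FPT} parameterized by $k$ plus the treewidth. Both \WO-hardness proofs produce dense digraphs. To our knowledge, the complexity for the parameter $k$ has remained open on digraphs of bounded degree, on planar digraphs, and on digraphs of bounded treewidth.

\paragraph*{Our results.}
We settle all three cases. Parameterized by the number of tokens, \DTS\ is
\begin{itemize}
\item \XNL-complete on oriented graphs of bounded bandwidth with a feedback arc set of size two (Theorem~\ref{thm:xnl});
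\item \WO-hard on planar oriented graphs of maximum degree four and bandwidth at most seven with a feedback arc set of size one (Theorem~\ref{thm:planar});
\item \WO-hard on DAGs of maximum degree five and girth at least $g$, for every fixed $g$ (Theorem~\ref{thm:dag}).
\end{itemize}
The first result gives the exact complexity for bounded degree and for bounded treewidth, and implies hardness for every class \textsf{W[$t$]}. The second comes with a lower bound showing that, under the Exponential Time Hypothesis (ETH), the exponent $O(k)$ of exhaustive search is optimal. The results also delimit the theorem of Dirks and Vigny. It fails as soon as one feedback arc is allowed, and its treewidth bound cannot be traded for bounds on degree and girth.

\paragraph*{Our methods.}
Removing a token never blocks a move. A token that can reach a place where it disturbs nobody is therefore as good as absent, and the algorithms of~\cite{Galactic} exploit such places. To obtain hardness with bounded degree, we must let tokens constrain each other while they are far apart. We do so by making a token travel along a one-way path that runs beside all the positions which another token is forbidden to occupy.

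In Section~\ref{sec:xnl}, the positions of the tokens are the values of counters. To change a value, a token has to tour the whole digraph, and it can complete this tour only while a control token waits next to it. In Section~\ref{sec:planar}, two tokens leapfrog along a corridor. They gain one step per round trip, and each round trip forces all other tokens to read a letter. In Section~\ref{sec:dag}, one token pins each of the others to a single vertex and then compares their positions. Tokens have been used as heads on tapes before, in lower bounds for dominating set reconfiguration~\cite{Tape}; see also~\cite{DV2}. There the heads are synchronized through vertices of large degree, which are not available to us.

Our results do not cover digraphs that are both planar and acyclic, and we leave this case open. We also do not know whether the problem is \XNL-hard on planar digraphs.

\section{Preliminaries}
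We write $[n]=\{1,\dots,n\}$. Logarithms are to base two.

\paragraph*{Graphs.}
Digraphs are finite and have no loops. A digraph is \emph{oriented} if it has no two opposite arcs. A \emph{feedback arc set} is a set of arcs whose deletion leaves a DAG. Adjacency, independence, degree, planarity, girth, and width parameters all refer to the underlying undirected graph. A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that adjacent vertices are at most $b$ places apart. It then has maximum degree at most $2b$ and treewidth at most $b$.

\paragraph*{Parameterized complexity.}
The class \XNL\ consists of the parameterized problems decidable in nondeterministic space $f(k)\log n$ for a computable $f$. Hardness for \XNL\ refers to parameterized reductions computable in space $g(k)+O(\log n)$. The class has complete problems~\cite{CFG}, and an \XNL-hard problem is \textsf{W[$t$]}-hard for every $t$~\cite{BGNS}. Deciding whether a graph $H$ has a clique of size $\kappa$ is \WO-hard for the parameter $\kappa$ and, under ETH, cannot be done in time $f(\kappa)|V(H)|^{o(\kappa)}$ for any computable $f$; see~\cite{Book}.

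\paragraph*{Reconfiguration.}
An instance $(D,I_s,I_t)$ of \DTS\ consists of a digraph and two independent sets of size $k$. A \emph{slide} replaces a vertex of the current set by one of its out-neighbors, and must again produce an independent set of size $k$. A \emph{solution} is a sequence of slides leading from $I_s$ to $I_t$. We call the sets along a solution its \emph{moments}, and we follow each token individually. The problem is in \XNL, since one can guess the slides while storing only the current set.

We often want an arc to forbid a pair of positions without offering a new move. The following observation allows this. Related arguments appear in~\cite{Ito,DV}.

\begin{lemma}\label{lem:territory}
Let $V_1,\dots,V_r$ partition $V(D)$. Suppose that $|I_s\cap V_i|=|I_t\cap V_i|$ for all $i$, and that every arc between distinct parts points to the part of larger index. Then no solution slides a token from one part to another.
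\end{lemma}
\begin{proof}
The sum over all tokens of the index of their part never decreases, and such a slide increases it. The sum is the same for $I_s$ and $I_t$.\qed
\end{proof}

\section{Simulating bounded space}\label{sec:xnl}

\subsection{Sweeping systems}
A \emph{sweeping system} has a finite set $Q$ of states, including $q_{\rm in}$ and $q_{\rm out}$, a finite set $\Theta$ of tags, and a set of \emph{rules} $(q,\sigma,\tau,\delta,\tau',q')$, where $q,q'\in Q$, $\sigma\in\{0,1,\triangleright,\triangleleft\}$, $\tau,\tau'\in\Theta$, and $\delta\in\{-1,0,1\}$. For an input $x\in\{0,1\}^n$, write $w_0\cdots w_{n+1}=\triangleright x\triangleleft$. A \emph{configuration} with $K$ counters is a tuple $C=(v_i,\tau_i)_{i\in[K]}$ with $0\le v_i\le n+1$ and $\tau_i\in\Theta$. We write $C\vdash C'$ if there are states $q_{\rm in}=q_0,q_1,\dots,q_K=q_{\rm out}$ such that
\[
(q_{i-1},\,w_{v_i},\,\tau_i,\,v_i'-v_i,\,\tau_i',\,q_i)
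\]
is a rule for every $i\in[K]$. The next lemma is a form of the classical simulation of tapes by counters~\cite{FMR}.

\begin{lemma}\label{lem:system}
There is a fixed sweeping system for which it is \XNL-hard, with parameter $K$, to decide whether $C_s\vdash^*C_t$, given $x$, $C_s$, and $C_t$.
\end{lemma}
\begin{proof}
Fix a nondeterministic Turing machine that decides an \XNL-complete problem with a read-only input and $f(k)\log n$ cells of a binary work tape. We may assume $n\ge4$. We first simulate it by a fixed automaton with a pointer into a row of counters. In one step the automaton reads $w_v$, where $v$ is the value of the counter pointed at. It then changes its state, changes $v$ by at most one, and moves the pointer by at most one. Note that reading $\triangleright$ is a zero test.

Cut the work tape into $3f(k)$ blocks of $\lfloor\log n\rfloor-1$ cells, and give each block four consecutive counters. Two of them store the parts of the block to the left and to the right of the work head, as stacks of bits. A stack is encoded as a binary number with a leading one, so its value is below $n$. Pushing and popping amount to doubling and halving, which are done using the third counter as scratch space. The fourth counter of the block containing the work head stores the position of the input head. When the work head enters another block, this value is transferred by repeated decrements and increments. If the machine accepts, the automaton enters a final state, in which it may move the pointer and decrement counters freely. The target has all counters zero, the pointer on the first counter, and the automaton in its final state.

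Now tag the counter pointed at with the state of the automaton, and all other counters with $\bot$. Let $Q$ consist of $q_{\rm in}$, $q_{\rm out}$, and states $s^+,s^-$ for every automaton state $s$. For all $\sigma$ and $s$, include the rules
\begin{gather*}
(q_{\rm in},\sigma,\bot,0,\bot,q_{\rm in}),\qquad(q_{\rm out},\sigma,\bot,0,\bot,q_{\rm out}),\\
(s^+,\sigma,\bot,0,s,q_{\rm out}),\qquad(q_{\rm in},\sigma,\bot,0,s,s^-).
\end{gather*}
A transition from state $r$ to state $s$ that reads $\sigma$ and adds $\delta$ gives the rule $(q_{\rm in},\sigma,r,\delta,s,q_{\rm out})$, $(q_{\rm in},\sigma,r,\delta,\bot,s^+)$, or $(s^-,\sigma,r,\delta,\bot,q_{\rm out})$, according to whether the pointer stays, moves right, or moves left. Then $\vdash$ describes exactly the steps of the automaton. We have $K=12f(k)$, and $C_s,C_t$ can be written down within the allowed space.\qed
\end{proof}

\subsection{Building the digraph}
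Fix this system and an instance $(x,C_s,C_t)$. The digraph is laid out on \emph{levels} $0,\dots,N$, where $N=K(n+6)+1$. Let $J_0=\{0\}$ and $J_{K+1}=\{N\}$, and split the remaining levels into consecutive intervals $J_1,\dots,J_K$ of size $n+6$. For $0\le v\le n+1$, put $\lambda(i,v)=\min J_i+2+v$, so that $\lambda(i,v)\pm2\in J_i$.

\paragraph*{The memory.}
For each $i\in[K]$, value $v$, and tag $\tau$, create a \emph{pocket} $P(i,v,\tau)$ on level $\lambda(i,v)$. On each level $h$, create five \emph{loop vertices} $a_h,b_h,c_h,e_h,f_h$. Add the directed path
\[
a_N\to\dots\to a_0\to b_0\to\dots\to b_N\to c_N\to\dots\to c_0,
\]
the arcs $e_h\to a_h$ and $c_h\to f_h$, and the arcs $f_h\to P\to e_h$ for each pocket $P$ on level $h$. A configuration is represented by tokens, called \emph{markers}, on the pockets $P(i,v_i,\tau_i)$.

\paragraph*{The control.}
Each control vertex has a \emph{span}, which is an interval of levels.
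\begin{itemize}
\item The \emph{return path} is $\rho_N\to\dots\to\rho_0$. The span of $\rho_h$ is $\{h\}$.
\item For $0\le i\le K$ and $q\in Q$, there is a \emph{lane} through vertices $y(i,q,h)$, $h\in J_i\cup J_{i+1}$, directed by increasing $h$. The span of $y(i,q,h)$ is $\{h\}$. Add the arcs $\rho_0\to y(0,q_{\rm in},0)$ and $y(K,q_{\rm out},N)\to\rho_N$.
\item For each $i\in[K]$, value $v$, and rule $(q,w_v,\tau,\delta,\tau',q')$ with $0\le v+\delta\le n+1$, there is an \emph{update}. With $p=\lambda(i,v)$, it consists of three new vertices $\alpha,\pi,\beta$, each of span $\{p-1,p,p+1\}$, and the path
\[
y(i-1,q,p-2)\to\alpha\to\pi\to\beta\to y(i,q',p+2).
\]
Its \emph{old pocket} is $P(i,v,\tau)$ and its \emph{new pocket} is $P(i,v+\delta,\tau')$. We call $\pi$ a \emph{stop}.
\end{itemize}
A \emph{sweep} is a directed path in the control from $\rho_0$ to $\rho_N$. It uses one update for each counter. By construction, $C\vdash C'$ if and only if some sweep has the pockets of $C$ as its old pockets and those of $C'$ as its new pockets.

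\paragraph*{The conflicts.}
Add the following arcs from the control to the memory.
\begin{enumerate}
\item[(C1)] Join each control vertex that is not a stop to all loop vertices on the levels of its span.
\item[(C2)] Join each lane vertex to all pockets on its level. In each update, join $\alpha$ to all pockets in its span except the old one, and $\beta$ to all pockets in its span except the new one.
\item[(C3)] Join each stop of span $\{p-1,p,p+1\}$ to $a_{p+2}$ and $c_{p-2}$.
\end{enumerate}
The sets $I_s$ and $I_t$ consist of the markers for $C_s$ and $C_t$, respectively, and one more token on $\rho_0$, the \emph{walker}. By Lemma~\ref{lem:territory}, in any solution the walker stays in the control and the markers stay in the memory.

\begin{lemma}\label{lem:complete}
If $C_s\vdash^*C_t$, then there is a solution.
\end{lemma}
\begin{proof}
For each step $C\vdash C'$, send the walker along a corresponding sweep and back along the return path. Whenever it is on a stop, move the marker from the old pocket, on level $p$, to the new pocket, on level $p'\ge p-1$, via
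\[
e_p,\ a_p,\dots,a_0,\ b_0,\dots,b_N,\ c_N,\dots,c_{p'},\ f_{p'}.
\]
This route avoids $a_{p+2}$, $c_{p-2}$, and the neighbors of the other markers. The walker is never blocked either. When it moves, all markers are in pockets, on levels that the sweep covers by updates and not by lane vertices. The vertices $\alpha$ and $\beta$ are not adjacent to the old and the new pocket, respectively.\qed
\end{proof}

\subsection{Controlling the tours}
Fix any solution. A \emph{tour} of a marker is a maximal interval of moments that it spends on loop vertices. A tour begins on some $e_h$, passes through $a_0$ and later $c_N$, and ends on some $f_{h'}$. Each slide within it changes the level of the marker by at most one. We say that the marker is \emph{above} the walker if its level exceeds every level in the span of the walker's vertex, and we define \emph{below} symmetrically.

If the walker is not on a stop, then by (C1) a touring marker is either above or below it. Moreover, the spans of two consecutive control vertices have an interval as their union. This gives the following fact.
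\begin{quote}
$(*)$ A touring marker cannot change sides while the walker avoids the stops.
\end{quote}

\begin{lemma}\label{lem:ends}
A marker is not above the walker at the first moment of a tour, and it is not below the walker at the last moment of a tour.
\end{lemma}
\begin{proof}
Suppose that it is above at the first moment. We claim that it remains above as long as it is on vertices $e_h$ or $a_h$. Away from the stops this follows from $(*)$. Entering or leaving a stop does not change the span. While the walker is on a stop of span $\{p-1,p,p+1\}$, the marker could descend into this span only from $a_{p+2}$, which (C3) excludes. This proves the claim. Hence the marker never reaches $a_0$, a contradiction.

For the second statement, argue backwards in time. A marker that is below at the last moment was below throughout its time on vertices $c_h$ and $f_h$. Indeed, leaving the span of a stop downwards would have put it on $c_{p-2}$. So it was never on $c_N$, again a contradiction.\qed
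\end{proof}

\begin{lemma}\label{lem:return}
No marker is on a tour while the walker is on the return path.
\end{lemma}
\begin{proof}
Otherwise, take a maximal interval of moments during which a fixed marker is touring and the walker is on the return path. It contains neither the first nor the last moment of the solution. At its beginning, either the tour begins or the walker is on $\rho_N$. In both cases the marker is below, by Lemma~\ref{lem:ends} and (C1). At its end, either the tour ends or the walker is on $\rho_0$. In both cases the marker is above. This contradicts $(*)$.\qed
\end{proof}

\begin{lemma}\label{lem:sweep}
When the walker starts a sweep, the markers occupy exactly the old pockets of that sweep. When it finishes the sweep, they occupy exactly the new pockets.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:return}, all markers are in pockets at both moments. Let $P$ be a pocket occupied at the start, let $h$ be its level, and let $z$ be the first vertex of the sweep whose span contains $h$. All earlier spans lie below $h$. By Lemma~\ref{lem:ends}, the marker cannot leave $P$ before the walker reaches $z$, so $z$ is not adjacent to $P$. Now $z$ is a lane vertex or the vertex $\alpha$ of an update. By (C2), it is the latter, and $P$ is the old pocket of this update. There are $K$ markers and $K$ old pockets, so the two sets coincide.

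Similarly, let $P$ be occupied at the end, and let $z$ be the last vertex of the sweep whose span contains the level of $P$. By Lemma~\ref{lem:ends}, no marker enters $P$ during the rest of the sweep once the walker has left $z$. So $z$ is not adjacent to $P$. By (C2), $z$ is the vertex $\beta$ of an update whose new pocket is $P$. The same count applies.\qed
\end{proof}

\paragraph*{Putting it all together.}
In a solution, the walker alternates between sweeps and the return path. By Lemmas~\ref{lem:return} and~\ref{lem:sweep}, the solution yields $C_s\vdash^*C_t$. Lemma~\ref{lem:complete} gives the converse.

Place each control vertex on the middle level of its span. Since the system is fixed, each level holds a bounded number of vertices, and each arc joins levels at distance at most two. Listing the vertices level by level therefore gives bounded bandwidth. The digraph is oriented, and every directed cycle uses $a_0\to b_0$ or the arc from $\rho_0$ to $y(0,q_{\rm in},0)$. There are $K+1$ tokens, and the digraph can be written down in space $O(\log K+\log n)$.

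\begin{theorem}\label{thm:xnl}
There is a constant $b$ such that \DTS, parameterized by the number of tokens, is \XNL-complete on oriented graphs of bandwidth at most $b$ that have a feedback arc set of size two.
\end{theorem}

\section{Making the digraph planar}\label{sec:planar}

\subsection{Patterns}
A \emph{pattern} is a word over $\{0,1,*\}$ in which no two consecutive letters both belong to $\{0,1\}$. A word $y\in\{0,1\}^m$ \emph{embeds} in a pattern $T$ if there are positions $\phi(1)<\dots<\phi(m)$ with $T[\phi(t)]\in\{y_t,*\}$ for all $t$. Pietrzak~\cite{Pietrzak} proved that finding a long common subsequence is \WO-hard in the number of words over a fixed alphabet. We need a version for patterns with a linear parameter, and wildcards make its proof short. It uses a Sidon set and the familiar device of repeating a test until monotone offsets stabilize, as in~\cite{LMS}.

\begin{lemma}\label{lem:patterns}
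Given a graph $H$ and $2\le\kappa\le|V(H)|$, one can compute in polynomial time patterns $T_0,\dots,T_\kappa$ of a common length $n$, and a number $m\le n$, such that $H$ has a clique of size $\kappa$ if and only if some $y\in\{0,1\}^m$ embeds in all the patterns.
\end{lemma}
\begin{proof}
Let $V(H)=[h]$, and put $\mu_u=u+2hu^2$ and $\Delta=\mu_h$. The difference $\mu_u-\mu_v$ determines $u-v$ and $u^2-v^2$. Hence it determines $(u,v)$ when $u\ne v$. Define
\[
A_{0j}=\{\mu_u:u\in[h]\},\qquad A_{ij}=\{\mu_u-\mu_v:uv\in E(H)\}\quad(1\le i<j\le\kappa),
\]
where $j\in[\kappa]$ and each edge is taken in both orders. Call $(o_0,\dots,o_\kappa)\in\{0,\dots,\Delta\}^{\kappa+1}$ \emph{good} if $o_j-o_i\in A_{ij}$ whenever $i<j$. A clique $u_1,\dots,u_\kappa$ gives the good tuple $(0,\mu_{u_1},\dots,\mu_{u_\kappa})$. Conversely, a good tuple has $o_j-o_0=\mu_{u_j}$ for vertices $u_j$, and these are pairwise adjacent because differences determine pairs.

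We build words $B_0,\dots,B_\kappa$ out of aligned \emph{zones} of length $2\Delta+2$. There is one zone for each $i<j$ and each $d\in\{-\Delta,\dots,\Delta\}\setminus A_{ij}$. Within it, choose positions $z_i,z_j\in\{\Delta+1,\dots,2\Delta+1\}$ with $z_j-z_i=d$. Give $B_i$ the letter $0$ at $z_i$, and give $B_j$ the letter $1$ at $z_j$. All other letters of the zone, in all words, are $*$. Let $T_j$ consist of $(\kappa+1)\Delta+1$ copies of $B_j$ followed by $\Delta$ wildcards. These are patterns of a common length $n$. Put $m=n-\Delta$.

Given a good tuple, use the embeddings $\phi_j(t)=t+o_j$. Each copy of a zone prescribes a $0$ at position $z_i-o_i$ and a $1$ at position $z_j-o_j$ of the corresponding zone of $y$. Both positions lie within that zone, and they differ because $o_j-o_i\ne d$. So a suitable $y$ exists.

Conversely, suppose $y$ embeds in each $T_j$ by $\phi_j$. The offset $\phi_j(t)-t$ is nondecreasing and lies in $\{0,\dots,\Delta\}$, so it changes at most $\Delta$ times. Hence all offsets are constant, say equal to $o_0,\dots,o_\kappa$, as $t$ ranges over some copy of the words $B_j$. For each zone of that copy, $y$ has a $0$ at $z_i-o_i$ and a $1$ at $z_j-o_j$. Thus $o_j-o_i\ne d$, and the tuple is good.\qed
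\end{proof}

\subsection{Building the digraph}
Take the output of Lemma~\ref{lem:patterns}. Put $M=(\kappa+1)(2n+1)$, put $d_i=M+1+2i$ for $0\le i\le m$, and let $N=d_m+3$. We again use levels $0,\dots,N$.

\paragraph*{The corridor.}
It has the following parts. The subscript of a vertex $r$ or $\ell$ is its level.
\begin{itemize}
\item The \emph{outward track} $R$ is the path $r_0\to\dots\to r_N$.
\item The way back starts with $\ell_N\to\dots\to\ell_{M+1}$. It then splits into two \emph{lanes}: for $b\in\{0,1\}$ we add $\ell_{M+1}\to\ell^b_M\to\dots\to\ell^b_1\to\ell_0$. It ends with the arc $\ell_0\to r_0$.
\item The \emph{rungs} are the arcs $r_h\to\ell^0_h$ and $r_h\to\ell^1_h$ for $1\le h\le M$, and $r_h\to\ell_h$ for $h>M$.
\item For $0\le i\le m$, the \emph{siding} $s_i$ is a vertex on level $d_i$ with arcs $r_{d_i}\to s_i\to\ell_{d_i+3}$.
\end{itemize}
Observe that every corridor vertex outside $R$ is adjacent to the vertex of $R$ on its level.

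\paragraph*{The tapes.}
For $0\le j\le\kappa$, add a path $t_{j,0}\to\dots\to t_{j,n}$, with $t_{j,p}$ on level $g(j,p)=j(2n+1)+1+2p$. For $b\in\{0,1\}$, define
\[
g_b(j,p)=\begin{cases}g(j,p)-1&\text{if $p\ge1$ and $T_j[p]=1-b$,}\\ g(j,p)&\text{otherwise,}\end{cases}
\]
and add the arc from $t_{j,p}$ to $\ell^b_{g_b(j,p)}$. Since $T_j$ is a pattern, $g_b(j,p)$ is strictly increasing in $p$, and
\begin{equation}\label{eq:gap}
g_b(j,p)-g_b(j,p-1)\ge2\iff T_j[p]\in\{b,*\}.
\end{equation}
Let $I_s$ consist of $r_0$, $s_0$, and all $t_{j,0}$. Let $I_t$ consist of $r_0$, $s_m$, and all $t_{j,n}$. By Lemma~\ref{lem:territory}, each tape keeps its token, which we call its \emph{reader}. The corridor keeps its two tokens, which we call the \emph{messengers}.

\begin{lemma}\label{lem:shape}
The digraph is oriented and planar, has maximum degree four and bandwidth at most seven, and becomes acyclic when the arc $\ell_0\to r_0$ is deleted.
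\end{lemma}
\begin{proof}
There are no opposite arcs. Each lane vertex receives at most one arc from the tapes, and the degree bound follows by inspection. Without $\ell_0\to r_0$, we obtain a topological order by listing the tapes, then $R$, then the sidings, and finally the vertices $\ell$ by decreasing level.

For the bandwidth, list the vertices level by level. Within a level, put $r$ first, then $\ell$ or $\ell^0,\ell^1$, and then the tape vertex or siding, if there is one. The longest arcs are those along a tape and those leaving a siding. Their ends are at most seven places apart.

For planarity, draw the digraph on a cylinder, using the level as height. Put $R$ at angle $0^\circ$, the lanes at $90^\circ$ and $270^\circ$, and the tapes and the vertices $\ell_h$ at $180^\circ$. Between heights $1$ and $M$, the rungs are horizontal and lie in the two strips next to $R$. The arcs from the tapes to the lanes lie in the other two strips. They do not cross, because $g_0$ and $g_1$ increase along each tape and different tapes use disjoint intervals of levels. From height $M+1$ on, draw the rungs horizontally in one half of the cylinder, and the paths through the sidings as parallel segments in the other half. The remaining arcs at $\ell_{M+1}$ and $\ell_0$ fit between heights $M$ and $M+1$, and between heights $0$ and $1$, respectively.\qed
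\end{proof}

\begin{lemma}\label{lem:planar-complete}
If some $y\in\{0,1\}^m$ embeds in all the patterns, then there is a solution.
\end{lemma}
\begin{proof}
Let $\phi_j$ embed $y$ in $T_j$. We perform $m$ rounds. At the start of round $i$, the messengers are on $r_0$ and $s_{i-1}$, and reader $j$ has not passed position $\phi_j(i)-1$. Advance each reader to that position. Slide the messenger on $s_{i-1}$ to $\ell_{d_i+1}$. The other messenger can now follow $R$ to $r_{d_i}$ and enter $s_i$.

The messenger on $\ell_{d_i+1}$ then descends, using lane $b=y_i$. For $j=\kappa,\dots,0$, it pauses on level $g_b(j,\phi_j(i))-1$. By~\eqref{eq:gap}, it gets there before meeting the neighbor of reader $j$. That reader advances to position $\phi_j(i)$, which frees the lane below, and the messenger continues. It finally arrives on $r_0$. After round $m$, move all readers to the ends of their tapes.\qed
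\end{proof}

\subsection{Counting the rounds}
Fix any solution. We show that the messengers cannot advance faster than in the proof above.

\begin{lemma}\label{lem:order}
Whenever one messenger is on $R$, the other is outside $R$ and on a higher level.
\end{lemma}
\begin{proof}
This holds initially. Suppose that it holds and that one messenger is on $R$. The other has positive level, so it cannot enter $R$. A slide along $R$, or a slide of the other messenger, decreases the difference of their levels by at most one. The difference cannot become zero, since the messengers would then be adjacent. If neither messenger is on $R$, then $R$ can be entered only by $\ell_0\to r_0$. At that moment the other messenger has positive level.\qed
\end{proof}

\begin{lemma}\label{lem:rounds}
There are $m$ pairwise disjoint intervals of moments in each of which some messenger traverses an entire lane, from level $M$ to level $1$.
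\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}, the larger of the two messengers' levels increases only when a messenger leaves a siding. Hence, as long as only $s_0,\dots,s_{i-1}$ have been occupied, both levels are at most $d_{i-1}+3=d_i+1$. In particular, no siding beyond $s_i$ can be entered before $s_i$. Let $\theta_i$ be the first moment at which $s_i$ is occupied. Then $\theta_0<\dots<\theta_m$. Let $\theta_{m+1}$ be the last moment of the solution.

Let $i\in[m]$. At moment $\theta_i$, one messenger has just come from $r_{d_i}$. By Lemma~\ref{lem:order}, both messengers are then outside $R$ and on levels greater than $M$. Some messenger is on $R$ again by moment $\theta_{i+1}$, either to enter $s_{i+1}$ or, if $i=m$, because $r_0\in I_t$. The first messenger to return to $R$ must traverse an entire lane, and it does so strictly between $\theta_i$ and $\theta_{i+1}$.\qed
\end{proof}

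\begin{lemma}\label{lem:read}
While a messenger traverses lane $b$, each reader $j$ makes a slide $t_{j,p-1}\to t_{j,p}$ with $T_j[p]\in\{b,*\}$.
\end{lemma}
\begin{proof}
Consider the level of the messenger minus $g_b(j,p)$, where $t_{j,p}$ is the current position of the reader. By independence, this number is never zero. It is therefore positive when the messenger is on level $M$, and negative when it is on level $1$. A slide of the messenger changes the number by one, so it cannot change the sign. Hence some slide of the reader decreases the number by at least two, and~\eqref{eq:gap} applies.\qed
\end{proof}

\paragraph*{Putting it all together.}
Let $y_1,\dots,y_m$ be the lanes used in the intervals of Lemma~\ref{lem:rounds}, in chronological order. Readers only move forward, so by Lemma~\ref{lem:read} the word $y$ embeds in every pattern. With Lemmas~\ref{lem:patterns}, \ref{lem:shape}, and~\ref{lem:planar-complete}, we have a polynomial-time reduction from \textsc{Clique} that uses $\kappa+3$ tokens.

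\begin{theorem}\label{thm:planar}
\DTS, parameterized by the number $k$ of tokens, is \WO-hard on planar oriented graphs of maximum degree four and bandwidth at most seven that have a feedback arc set of size one. Under ETH, it cannot be solved on this class in time $f(k)|V(D)|^{o(k)}$ for any computable $f$.
\end{theorem}

\section{Removing the cycles}\label{sec:dag}

\subsection{Comparison systems}
A \emph{comparison system} has variables ranging over a set $[h]$, and constraints $\varphi(x)\le\psi(y)$. Here $x$ and $y$ are distinct variables, and $\varphi,\psi\colon[h]\to[h]$ are given by tables that may depend on the constraint.

\begin{lemma}\label{lem:comparison}
Satisfiability of comparison systems is \WO-hard parameterized by the number of variables, even if each variable occurs in three constraints.
\end{lemma}
\begin{proof}
Let $(H,\kappa)$ be an instance of \textsc{Clique} with $\kappa\ge3$ and no isolated vertices. Let $h=2|E(H)|$, so that we may assume $V(H)\subseteq[h]$. Number the ordered pairs of adjacent vertices by $[h]$. For $1\le i<j\le\kappa$, introduce a variable whose value is such a pair, and call its two entries its \emph{$i$-end} and its \emph{$j$-end}. For each $i$, arrange the $\kappa-1$ variables having an $i$-end in a cycle. Require the $i$-end of each to be at most the $i$-end of the next. This says exactly that all $i$-ends agree, so the system is satisfiable if and only if $H$ has a clique of size $\kappa$.

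Each variable occurs in four constraints. Replace it by four copies, one for each occurrence, and add the constraints $x^1\le x^2\le x^3\le x^4\le x^1$.\qed
\end{proof}

\subsection{Building the digraph}
Fix $g\ge3$ and a system as in Lemma~\ref{lem:comparison}.

\paragraph*{The selectors.}
For each variable $x$, take paths $u_1\to\dots\to u_h$ and $w_1\to\dots\to w_h$. For each $a\in[h]$, add a \emph{seat} $x_a$ and the arcs $u_a\to x_a\to w_a$. Subdivide every arc $g$ times. Deleting the seats leaves two components: $U_x$, which contains $u_1$, and $W_x$, which contains $w_h$. One token, the \emph{selector} of $x$, starts on $u_1$ and has target $w_h$.

\paragraph*{The tests.}
For each constraint $\varphi(x)\le\psi(y)$, build two directed paths.
\begin{itemize}
\item For $\theta=h,\dots,1$ in turn, the first path has a vertex $p_\theta$, followed by one \emph{probe} for each seat $x_a$ with $\varphi(a)=\theta$.
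\item For $\theta=h,\dots,1$ in turn, the second path has one probe for each seat $y_b$ with $\psi(b)=\theta$, followed by a vertex $q_\theta$.
\end{itemize}
Add all arcs $p_\theta\to q_\theta$. The entry of the test is $p_h$ and its exit is $q_1$. A path from entry to exit uses exactly one arc $p_\theta\to q_\theta$. It then meets precisely the probes for the seats $x_a$ with $\varphi(a)>\theta$ and the seats $y_b$ with $\psi(b)<\theta$. Consequently:
\begin{quote}
$(**)$ Some path through the test avoids the probes for both $x_a$ and $y_b$ if and only if $\varphi(a)\le\psi(b)$.
\end{quote}

\paragraph*{The inspector.}
Connect the following in series by arcs: a start vertex, an \emph{opening path}, all the tests, a \emph{closing path}, and an end vertex. The opening path has one probe for every vertex of every $U_x$, with each $U_x$ listed in a topological order. The closing path is defined in the same way from the sets $W_x$. Subdivide each arc of this part $g$ times. One token, the \emph{inspector}, must travel from the start vertex to the end vertex.

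Finally, add an arc to every probe from the vertex for which it was created. These last arcs are not subdivided. By Lemma~\ref{lem:territory}, no solution uses them.

\begin{lemma}\label{lem:dag-shape}
The digraph is acyclic and has maximum degree at most five and girth at least $g$.
\end{lemma}
\begin{proof}
Each part is acyclic, and all arcs between parts enter the inspector's part. A seat has two neighbors in its own part and three probes. Every other vertex of a selector's part has at most three neighbors in that part and one probe. Vertices of the inspector's part have degree at most three.

An undirected cycle inside one selector's part contains an entire subdivided arc. Any other cycle meets the inspector's part. Each vertex there has at most one neighbor outside, so the cycle uses an edge of that part. The subdivision vertices of that part have degree two, so the cycle again contains an entire subdivided arc.\qed
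\end{proof}

\subsection{Pinning the selectors}
\begin{lemma}\label{lem:pin}
In any solution, each selector stays on one seat during the whole time that the inspector spends in the tests.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_s$ be the chosen order of $U_x$. No arc enters a prefix $\{v_1,\dots,v_i\}$ from outside. We claim that the selector of $x$ is outside this prefix from the moment the inspector reaches the probe for $v_i$. By induction it is already outside $\{v_1,\dots,v_{i-1}\}$. At that moment it is not on $v_i$ either, by independence, and it cannot enter the prefix later. Hence the selector has left $U_x$ before the tests begin.

Now let $v_1,\dots,v_s$ be the chosen order of $W_x$. The selector can never leave a suffix $\{v_i,\dots,v_s\}$. We claim that it is outside this suffix until the inspector leaves the probe for $v_i$. By downward induction it is outside $\{v_{i+1},\dots,v_s\}$ during that time. It is not on $v_i$ at the last moment that the inspector spends on the probe, so it cannot have entered the suffix earlier. Hence the selector has not entered $W_x$ when the tests end. Only the seats remain, and they are pairwise nonadjacent.\qed
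\end{proof}

\paragraph*{Putting it all together.}
Given a solution, the seats from Lemma~\ref{lem:pin} define an assignment. The inspector passes every test, so by $(**)$ this assignment satisfies every constraint. Conversely, given a satisfying assignment, first move each selector to its seat. The opening and closing paths have no probes for seats, so by $(**)$ the inspector can then travel to its end vertex. Afterwards, move the selectors to their targets. The construction takes polynomial time and uses one token per variable, plus the inspector. Lemmas~\ref{lem:comparison} and~\ref{lem:dag-shape} now give our last result.

\begin{theorem}\label{thm:dag}
For every fixed $g$, \DTS\ is \WO-hard parameterized by the number of tokens on DAGs of maximum degree five and girth at least $g$.
\end{theorem}

\end{document}
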